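\documentclass[12pt]{amsart}
\usepackage[margin=0.95in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{corolletter}[thmletter]{Corollary}

\newcommand{\p}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eq}{\operatorname{Eq}}
\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\Z}{\mathbb{Z}}

\title[PCP with one inert morphism]{The Post Correspondence Problem and equalisers when one morphism is inert}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A morphism of free groups is inert if it is injective and its image is an inert subgroup. Immersions are inert, and so is every injective morphism from the free group of rank two. We give an algorithm that computes a basis for the equaliser of any finite set of morphisms containing one inert map, with no condition on the others. In particular, the Post Correspondence Problem (PCP) is decidable for the free group of rank two.

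For free monoids, we deduce that the PCP is decidable as soon as one of the two morphisms is marked.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Post Correspondence Problem (PCP) for free groups and free monoids. Let $\Sigma$ and $\Delta$ be finite alphabets, and let $g,h$ be morphisms $F(\Sigma)\to F(\Delta)$ of free groups, or $\Sigma^*\to\Delta^*$ of free monoids. Their \emph{equaliser} is $\eq(g,h)=\{x\mid g(x)=h(x)\}$. The PCP asks whether $\eq(g,h)$ is trivial, and the \emph{Algorithmic Equaliser Problem} asks for a finite basis or a finite automaton for it. The \emph{simultaneous} versions ask the same about $\eq(S)=\bigcap_{g,h\in S}\eq(g,h)$, for a finite set $S$ of morphisms.

The PCP is undecidable for free monoids \cite{Post}, and Carvalho recently showed that it is undecidable for free groups, even if one of the maps is injective \cite{Car}. On the positive side, a monoid morphism is \emph{marked} if the images of the letters are non-empty and have distinct first letters, and a group morphism is an \emph{immersion} if the same holds for the letters and their inverses. Halava, Hirvensalo and de Wolf decided the PCP for pairs of marked morphisms \cite{HHW}. Ciobanu and Logan computed $\eq(S)$ when every map in $S$ is marked, or every map in $S$ is an immersion \cite[Theorems A and C]{CL}. Logan computed $\eq(g,h)$ when both maps are injective and both images are retracts \cite[Theorem D]{Log}. When one map is the identity the equaliser is a fixed subgroup, and this is computable by the work of Bogopolski and Maslakova \cite{BM} and of Mutanguha \cite{Mut}. We show that a single condition, imposed on just one of the maps, covers all of these cases.

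\p{Inert morphisms}
A finitely generated subgroup $A$ of a free group $F$ is \emph{inert} if $\rk(A\cap K)\leq\rk(K)$ for all $K\leq F$ \cite{DV}. It is \emph{compressed} if $\rk(A)\leq\rk(K)$ whenever $A\leq K\leq F$. Call $g:F(\Sigma)\to F(\Delta)$ \emph{inert} if it is injective and its image is inert. Immersions are inert, as are the extensions of marked morphisms to free groups (Lemma \ref{lem:marked}). So are all injective morphisms with $|\Sigma|=2$, by a theorem of Tardos \cite{Tar}.

Jaikin-Zapirain proved that compressed subgroups are inert \cite{JZ}. Hence $g$ is inert exactly when it does not factor through a free group of rank less than $|\Sigma|$. This condition is decidable \cite{MVW}, and it holds whenever $g$ induces an injection $\Z^{\Sigma}\to\Z^{\Delta}$.

\p{Main results}
In the following theorem the other members of $S$ are arbitrary, and need not be injective.

\begin{thmletter}\label{thm:main}
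Let $S$ be a set of morphisms from $F(\Sigma)$ to $F(\Delta)$ containing an inert morphism $g$. Then $\eq(S)$ is inert in $F(\Sigma)$, so $\rk(\eq(S))\leq|\Sigma|$. Moreover, there is an algorithm which, given $g$ and a finite such set $S$, outputs a basis for $\eq(S)$.
\end{thmletter}

The binary PCP for free monoids was decided in 1982 \cite{EKR}. Its analogue for free groups is a stated motivation of \cite{CL}, and to our knowledge it has remained open.

\begin{corolletter}\label{cor:two}
The (simultaneous) PCP is decidable for morphisms from the free group of rank two. A basis for the equaliser is computable whenever a finite one exists.
\end{corolletter}

\begin{thmletter}\label{thm:monoid}
Let $S$ be a set of morphisms from $\Sigma^*$ to $\Delta^*$, one of which is marked or, more generally, extends to an inert morphism of free groups. Then $\eq(S)$ is a regular language, and if $S$ is finite then an automaton for it is computable. In particular, the PCP is decidable when one of the two morphisms is marked.
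\end{thmletter}

Constants may also be allowed. The next result decides the generalised PCP for the same instances, which for monoids was known when both maps are marked \cite{HHH}.

\begin{corolletter}\label{cor:gpcp}
Given $g,h:F(\Sigma)\to F(\Delta)$ with $g$ inert, and $u,v\in F(\Delta)$, one can compute a finite automaton accepting the reduced words $x$ with $g(x)=u\,h(x)\,v$.
\end{corolletter}

\p{The Equaliser Conjecture}
Stallings asked whether $\rk(\eq(g,h))\leq|\Sigma|$ for injective maps, and Lei and Zhang have shown that the answer is no \cite{LZ}. In view of this and of \cite{Car}, both halves of Theorem \ref{thm:main} become false if ``inert morphism'' is replaced by ``injective morphism''. For two injective maps, Logan proved the rank bound when one image is inert, and inertness of the equaliser when both are \cite[Theorem B]{Log}. The first half of Theorem \ref{thm:main} is a short extension of this, using \cite{JZ}. Our main contribution is the algorithm.

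\p{Partial monomorphisms}
Let $F$ be a free group of finite rank. A \emph{partial monomorphism} of $F$ is an injective morphism $\phi:A\to F$, where $A\leq F$ is finitely generated. For $n\in\Z$ write $D_n$ for the domain of $\phi^n$, and put
\[
D_+=\bigcap_{n\geq0}D_n,\qquad D_-=\bigcap_{n\leq0}D_n .
\]
We call $\phi$ \emph{bounded} if $\sup_n\rk(D_n)<\infty$. The algorithms above all come from the following one.

\begin{thmletter}\label{thm:partial}
There is an algorithm which, given a bounded partial monomorphism $\phi$, outputs a basis for $\fix(\phi)=\{a\in A\mid\phi(a)=a\}$.
\end{thmletter}

The groups $D_\pm$ are the stable domains of \cite{Log}, and passing from $D_n$ to $D_{n+1}$ corresponds to the reduction of \cite{HHW,CL}. Those two papers show that the sequence of reductions eventually cycles. We have no such finiteness, and we never compute $D_\pm$. Instead we prove that every attracting fixed point of $\phi$ at infinity is eventually periodic or lies in the boundary of $D_+$. This provides finite certificates that a word is not a prefix of any fixed element.

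The certificates are checked with the algorithm for fixed subgroups of endomorphisms. We use it as a black box, so we do not reprove that case. Our algorithm is a search, and we obtain no complexity bound.

\p{Outline of the article}
Section \ref{sec:prelim} collects the results we quote and discusses fixed points at infinity. Section \ref{sec:lines} turns the bound on ranks into a bound on the number of certain lines in a Bass--Serre tree. Section \ref{sec:structure} proves the central result, Theorem \ref{thm:structure}, and Section \ref{sec:algorithm} deduces Theorem \ref{thm:partial}. In Section \ref{sec:sets} we prove Theorem \ref{thm:main} and its corollaries, and in Section \ref{sec:monoids} we prove Theorem \ref{thm:monoid}.

\section{Fixed points at infinity}\label{sec:prelim}

We use Stallings graphs freely \cite{KM}. Besides Tardos' theorem that subgroups of rank two are inert, we quote the following.

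\begin{theorem}\label{thm:quoted}
Let $F$ be a free group of finite rank and $\theta$ an endomorphism of $F$.
\begin{enumerate}[label=(\alph*)]
\item\label{q:IT} $\rk(\fix(\theta))\leq\rk(F)$ \cite{IT}.
\item\label{q:Mut} A basis for $\fix(\theta)$ is computable from $\theta$ \cite{BM,Mut}.
\item\label{q:DV} Any intersection of inert subgroups of $F$ is inert \cite[Corollary I.4.13]{DV}.
\item\label{q:JZ} Every compressed subgroup of $F$ is inert \cite[Corollary 1.2]{JZ}.
\end{enumerate}
\end{theorem}

Part \ref{q:Mut} for non-surjective maps, and part \ref{q:JZ}, are quoted from preprints. In the proofs, part \ref{q:JZ} is needed only for the first half of Theorem \ref{thm:main}, for infinite sets in Theorem \ref{thm:monoid}, and for Corollary \ref{cor:gpcp}.

\p{The boundary}
Fix a basis of $F$. We identify $F$ with the vertex set of its Cayley tree, with metric $d$, and write $\partial F$ for the compact space of infinite reduced words. The length of the longest common prefix of $x,y\in F\cup\partial F$ is $(x|y)$, and $m(x,y,z)$ denotes the median. A \emph{cylinder} is the set of points of $\partial F$ with a given prefix. A \emph{branch point} of a subtree is a vertex of degree at least three in it.

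For $H\leq F$, let $\partial H\subseteq\partial F$ be the set of accumulation points of $H$. Let $Y_H$ be the smallest subtree containing $H$; its vertices are the prefixes of elements of $H$. For $c\neq1$ put $c^{\pm\infty}=\lim_{n\to\pm\infty}c^n$. These points are called \emph{rational}, and the geodesic joining them is an \emph{axis}. The following facts about finitely generated $H,K\leq F$ are standard.
\begin{itemize}
\item $H\cap K$ is finitely generated, and $\partial(H\cap K)=\partial H\cap\partial K$. In particular, if $c^{+\infty}\in\partial H$ then $H$ contains a positive power of $c$, and $c^{-\infty}\in\partial H$.
\item An isomorphism $H\to K$ extends to a homeomorphism $H\cup\partial H\to K\cup\partial K$, which we denote by the same letter.
\item The union $T_H$ of the geodesics with both ends in $\partial H$ has finitely many $H$-orbits of vertices, and at most $2\rk(H)$ orbits of branch points.
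\item If $\partial H$ contains an irrational point then $H$ is not cyclic, $T_H$ has a branch point, and $\partial H$ has no isolated point.
\end{itemize}

\p{Bounded cancellation}
Let $\phi:A\to F$ be a partial monomorphism. For a vertex $x\in Y_A$, let $\Phi(x)$ be the image under $\phi$ of the shortlex-least element of $A$ among those nearest to $x$. Then $\Phi$ agrees with $\phi$ on $A$, and we set $\Phi=\phi$ on $\partial A$. The map $\Phi$ is a quasi-isometric embedding of trees, and its constants are computable from the Stallings graphs of $A$ and $\phi(A)$. By the Morse lemma, there is therefore a computable integer $C\geq1$ such that
\begin{equation}\label{eq:bcc}
d(\Phi x,\Phi y)\leq C\,d(x,y),\qquad d\bigl(\Phi\, m(x,y,z),\,m(\Phi x,\Phi y,\Phi z)\bigr)\leq C .
\end{equation}
The first inequality is for vertices of $Y_A$. The second is for points of $Y_A\cup\partial A$, with no boundary point repeated. This is a form of Cooper's bounded cancellation lemma \cite{Coo}.

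Put $\delta(x)=|\Phi x|-|x|$, and note that $\delta$ changes by at most $C+1$ along an edge. Suppose that $\xi\in A\cup\partial A$ is fixed by $\phi$ and that $x$ is a finite prefix of $\xi$. Applying \eqref{eq:bcc} to $(1,x,\xi)$ gives
\begin{equation}\label{eq:near}
d(\Phi x,[1,\xi])\leq C,\qquad\text{and hence}\qquad d(x,\Phi x)\leq|\delta(x)|+2C .
\end{equation}
If $\xi\in\partial A$ is fixed and $\omega\in A\cup\partial A$ differs from $\xi$, then applying \eqref{eq:bcc} to $(1,\omega,\xi)$ gives
\begin{equation}\label{eq:gromov}
\bigl|(\phi\omega|\xi)-(\omega|\xi)-\delta(m(1,\omega,\xi))\bigr|\leq C .
\end{equation}
We call a fixed point $\xi\in\partial A$ \emph{attracting} if $\delta\to+\infty$ along the ray $[1,\xi)$. By \eqref{eq:gromov}, this is equivalent to $(\phi\omega|\xi)-(\omega|\xi)\to+\infty$ as $\omega\to\xi$ in $A\cup\partial A$, $\omega\neq\xi$. The next lemma is well known for automorphisms \cite{GJLL}, and the usual proof applies.

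\begin{lemma}\label{lem:attracting}
A fixed point $\xi\in\partial A\setminus\partial\fix(\phi)$ is attracting for $\phi$ or for $\phi^{-1}$.
\end{lemma}

\begin{proof}
Suppose $\delta$ is bounded on an infinite set of prefixes of $\xi$. By \eqref{eq:bcc} and \eqref{eq:near} there are $a_i\in A$ converging to $\xi$ with $|a_i^{-1}\phi(a_i)|$ bounded, and we may assume that $a_i^{-1}\phi(a_i)$ is constant. Then the elements $a_ia_1^{-1}$ are fixed and converge to $\xi$, a contradiction. As $\delta$ has bounded increments, it therefore tends to $+\infty$ or to $-\infty$ along the ray. In the second case \eqref{eq:gromov} shows that $\xi$ is attracting for $\phi^{-1}$.
\end{proof}

\section{Lines in the Bass--Serre tree}\label{sec:lines}

In this section and the next, $\phi:A\to F$ is a bounded partial monomorphism, and $M=2\max_n\rk(D_n)$. Let
\[
G=\langle F,t\mid t^{-1}at=\phi(a),\ a\in A\rangle .
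\]
The Bass--Serre tree of $G$ has vertices $sF$ for $s\in G$, and an edge from $sF$ to $stF$ for each coset $sA$. The axis of $t$ is $\alpha(i)=t^iF$, $i\in\Z$.

By an \emph{interval} we mean an interval of $\Z$ containing $0$. A \emph{line} is a map $\ell$ from $\Z$ to the vertices of the Bass--Serre tree such that, for every finite interval $J$, there is $x\in F$ with $\ell|_J=x^{-1}\alpha|_J$. Thus a line is a directed geodesic with $\ell(0)=F$, and the set on which two lines agree is an interval. We write $\ell_k\to\ell$ if, on each finite interval, $\ell_k$ agrees with $\ell$ for all large $k$.

For an interval $I$, let $P(\ell,I)\leq F$ be the pointwise stabiliser of $\ell(I)$. We have $P(\alpha,[a,b])=D_a\cap D_b$, which $\phi^a$ maps isomorphically onto $D_{b-a}$. Hence $\rk P(\ell,J)\leq M/2$ for every line $\ell$ and finite interval $J$. Define the compact set
\[
\Lambda(\ell,I)=\bigcap_{J\subseteq I\text{ a finite interval}}\partial P(\ell,J),
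\]
and let $T(\ell,I)$ be the union of the geodesics in the Cayley tree of $F$ with both ends in $\Lambda(\ell,I)$. We omit $I$ when $I=\Z$. By compactness, a vertex is a branch point of $T(\ell,I)$ if and only if it is a branch point of $T(\ell,J)$ for every finite interval $J\subseteq I$.

\p{Shifts}
Suppose $s\in G$ and $sF=\ell(p)$. Then $\ell^s(i)=s^{-1}\ell(i+p)$ defines a line, and $(\ell^s)^{s'}=\ell^{ss'}$. The map $\psi_s(x)=s^{-1}xs$ is a partial monomorphism of $F$ with domain $F\cap sFs^{-1}$. For each finite interval $J$ containing $p$, it takes $P(\ell,J)$ onto $P(\ell^s,J-p)$. Therefore
\[
\psi_s(\Lambda(\ell))=\Lambda(\ell^s).
\]
For $x\in F$ we have simply $\ell^x=x^{-1}\ell$ and $T(\ell^x,I)=x^{-1}T(\ell,I)$.

Replacing $\phi$ and $t$ by their inverses reverses all lines and exchanges $D_+$ with $D_-$. We call this \emph{reversing time}.

\p{Counting branch points}
Boundedness enters the argument through part (a) of the next lemma. Counts of this kind are familiar from the index theory of free group automorphisms \cite{GJLL} and from the study of sequences of linear complexity.

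\begin{lemma}\label{lem:count}
Let $y\in F$.
\begin{enumerate}[label=(\alph*)]
\item For any interval $I$, the lines $\ell$ such that $y$ is a branch point of $T(\ell,I)$ have at most $M$ distinct restrictions to $I$.
\item Any sequence of lines $\ell_k$ with $y\in T(\ell_k)$ has a subsequence converging to a line. If $\ell_k\to\ell$, and $\omega_k\in\Lambda(\ell_k)$ converge to $\omega$, then $\omega\in\Lambda(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $\ell$ by $\ell^y$, we may take $y=1$. Let $J$ be finite and write $\ell|_J=x^{-1}\alpha|_J$. This restriction depends only on the coset $P(\alpha,J)x$. Now $1$ is a vertex (or branch point) of $T(\ell,J)$ exactly when $x$ is a vertex (or branch point) of $T(\alpha,J)$. There are finitely many orbits of vertices and at most $M$ orbits of branch points. This gives (a) for finite intervals, and a diagonal argument gives the first claim of (b). The general case of (a) follows, because $M+1$ distinct restrictions would already be distinct on a finite interval. The last claim holds because each $\partial P(\ell,J)$ is closed.
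\end{proof}

\begin{lemma}\label{lem:rays}
Suppose $\Lambda(\ell,I)$ has at least two points, and put $P=P(\ell,I)$. Then $P$ is finitely generated, and $\Lambda(\ell,I)\setminus\partial P$ consists of finitely many $P$-orbits. A ray converging to a point of this set contains only finitely many branch points of $T(\ell,I)$. In particular, such a point is isolated in $\Lambda(\ell,I)$.
\end{lemma}

\begin{proof}
If $\ell^x$ and $\ell^y$ agree on $I$ then $yx^{-1}\in P$. So by Lemma \ref{lem:count}(a), the free action of $P$ on $T(\ell,I)$ has at most $M$ orbits of branch points. The quotient is a connected, locally finite graph with no leaves and finitely many branch points. It is therefore a finite graph with finitely many rays attached, and its fundamental group $P$ is finitely generated. A geodesic ray in $T(\ell,I)$ whose image stays in the finite part converges to a point of $\partial P$. Any other geodesic ray eventually runs out along one of the attached rays.
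\end{proof}

The following lemma says that a long stretch of a line and one irrational point determine the whole line.

\begin{lemma}\label{lem:rigid}
If two lines $\ell,\ell'$ agree on $[-M^2,M^2]$ and $\Lambda(\ell)\cap\Lambda(\ell')$ contains an irrational point, then $\ell=\ell'$.
\end{lemma}

\begin{proof}
Put $N=M^2$ and suppose $\ell\neq\ell'$. Reversing time if necessary, there is $b\geq N$ such that the lines agree on $[0,b]$ but not at $b+1$. Let $J=[0,b+N+1]$ and $H=P(\ell,J)\cap P(\ell',J)$. As $\partial H$ contains an irrational point, $H$ is not cyclic.

For $0\leq j\leq N$ choose $s_j$ with $s_jF=\ell(b-j)$. Then $s_j^{-1}Hs_j$ is a non-cyclic finitely generated subgroup of $F$. After multiplying $s_j$ on the right by an element of $F$, we may assume that $1$ is a branch point of $T_{s_j^{-1}Hs_j}$. This subgroup fixes both $\ell^{s_j}$ and $(\ell')^{s_j}$ on $[0,N+1]$. So the restrictions of these two lines to $[0,N+1]$ belong to the set of size at most $M$ given by Lemma \ref{lem:count}(a) with $y=1$. They agree precisely on $[0,j]$, so different values of $j$ give different pairs. We have found $M^2+1$ ordered pairs from a set of size at most $M$, which is impossible.
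\end{proof}

\begin{lemma}\label{lem:periodic}
Suppose $T(\ell)$ has a branch point, and let $\eta\in\Lambda(\ell)\setminus\partial P(\ell)$. Then there are $p>0$ and $s\in G$ with $sF=\ell(p)$, $\ell^s=\ell$ and $\psi_s(\eta)=\eta$. Moreover, $\eta$ is attracting for $\psi_s$ or for $\psi_s^{-1}$.
\end{lemma}

\begin{proof}
For every shift $\ell'$ of $\ell$, the set $\Lambda(\ell')$ has at least three points. So for each $i\in\Z$ we may choose $s_i$ such that $s_iF=\ell(i)$ and $1$ is a branch point of $T(\ell^{s_i})$. By Lemma \ref{lem:count}(a), $\ell^{s_i}=\ell^{s_j}$ for some $i<j$. Then $s=s_js_i^{-1}$ translates $\ell$ by $j-i$, that is, $sF=\ell(j-i)$ and $\ell^s=\ell$.

The map $\psi_s$ preserves $P(\ell)$ and $\Lambda(\ell)$, so it permutes the finitely many orbits of Lemma \ref{lem:rays}. Thus $\psi_s^n(\eta)=x\eta$ for some $n>0$ and $x\in P(\ell)$. After replacing $s$ by $s^nx$, we have $\psi_s(\eta)=\eta$. An element of $F$ that commutes with $s$ fixes every vertex $s^kF$, and hence all of $\ell$. So $\fix(\psi_s)\leq P(\ell)$, and Lemma \ref{lem:attracting} applies.
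\end{proof}

\begin{lemma}\label{lem:crossing}
Suppose $sF=\ell(p)$ with $p>0$, and $\ell^s=\ell$. Let $U\subseteq\partial F$ be a clopen set such that $\psi_s(U\cap\Lambda(\ell))=U\cap\Lambda(\ell)$. Then for all large $q$, and all $\omega\in\Lambda(\ell,[-qp,qp])$, we have $\omega\in U$ if and only if $\psi_s(\omega)\in U$.
\end{lemma}

\begin{proof}
Consider the points $\omega\in\Lambda(\ell,[0,p])$ for which exactly one of $\omega$ and $\psi_s(\omega)$ lies in $U$. They form a compact set which misses $\Lambda(\ell)$. It therefore misses all but finitely many of the nested compact sets $\Lambda(\ell,[-qp,qp])$.
\end{proof}

\section{The boundaries of the stable domains}\label{sec:structure}

We now assume in addition that $\phi$ fixes an element $z\neq1$; this is easily arranged in Section \ref{sec:algorithm}. Then $z^{\pm\infty}$ belong to $\Lambda(\alpha)=\bigcap_{n\in\Z}\partial D_n$. By Lemma \ref{lem:rays}, the groups $D_+=P(\alpha,[0,\infty))$ and $D_-=P(\alpha,(-\infty,0])$ are finitely generated. Note that $\phi(D_+)\leq D_+$ and $\phi^{-1}(D_-)\leq D_-$.

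Here is the central result. Rational points must be excluded from it: for the map $a^2\mapsto a^3$, the point $a^{+\infty}$ lies in every $\partial D_n$, although no non-trivial power of $a$ lies in $D_+$ or $D_-$.

\begin{theorem}\label{thm:structure}
Every irrational point of $\bigcap_{n\in\Z}\partial D_n$ lies in $\partial D_+\cup\partial D_-$.
\end{theorem}

\begin{proof}
Suppose $\xi\in\Lambda(\alpha)$ is irrational and lies in neither $\partial D_+$ nor $\partial D_-$. Put $\zeta=z^{+\infty}$, and let $\gamma\subseteq T(\alpha)$ be the geodesic from $\zeta$ to $\xi$. By Lemma \ref{lem:rays}, the vertices $x\in\gamma$ sufficiently close to $\xi$ are branch points of neither $T(\alpha,[0,\infty))$ nor $T(\alpha,(-\infty,0])$. For these $x$ we therefore have:
\begin{itemize}
\item[$(\dagger)$] if $1$ is a branch point of $T(\ell)$, then $\alpha^x$ agrees with $\ell$ neither on $[0,\infty)$ nor on $(-\infty,0]$.
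\end{itemize}

A \emph{limit} is a triple $(\ell,\zeta_\infty,\xi_\infty)$ obtained from vertices $x_k\in\gamma$, $x_k\to\xi$, such that
\[
\alpha^{x_k}\to\ell,\qquad x_k^{-1}\zeta\to\zeta_\infty,\qquad x_k^{-1}\xi\to\xi_\infty .
\]
By Lemma \ref{lem:count}(b), every sequence of vertices of $\gamma$ converging to $\xi$ has a subsequence which gives a limit. The \emph{geodesic of the limit} joins $\zeta_\infty$ to $\xi_\infty$. It passes through $1$ and lies in $T(\ell)$.

\medskip\noindent\emph{Step 1. There is a limit such that $1$ is a branch point of $T(\ell)$ and the geodesic is not an axis.}

Suppose first that no limit has an axis as its geodesic. For each $k$, a ray towards $\xi$ contains infinitely many branch points of $T(\alpha,[-k,k])$. Indeed, otherwise its image in the finite quotient graph would eventually run round a circle, making $\xi$ rational. Choose such branch points $x_k\in\gamma$ with $x_k\to\xi$, and pass to a limit. Then $1$ is a branch point of $T(\ell,J)$ for every finite $J$, and hence of $T(\ell)$.

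Suppose instead that the geodesic of some limit is an axis. Then the word $\xi$ contains arbitrarily high powers of some cyclically reduced word $c$. Extend these occurrences to the left for as long as the periodicity continues. As $\xi$ is irrational, their initial vertices $x_k$ tend to $\xi$. Pass to a limit, and replace $c$ by a suitable cyclic permutation. Then $\xi_\infty=c^{+\infty}$, while the first letter of $\zeta_\infty$ differs from those of $c$ and $c^{-1}$. So the geodesic is not an axis. Since $c^{+\infty}\in\Lambda(\ell)$ we also have $c^{-\infty}\in\Lambda(\ell)$, and so $1$ is a branch point of $T(\ell)$.

\medskip\noindent\emph{Step 2. We may assume further that one end of the geodesic lies outside $\partial P(\ell)$.}

Put $P=P(\ell)$ and suppose that both ends lie in $\partial P$, so that $1\in T_P$. For large $k$ we have $x_k^{-1}\xi\notin\partial P$. Otherwise Lemma \ref{lem:rigid} would give $\alpha^{x_k}=\ell$, contrary to $(\dagger)$. So the ray from $1$ to $x_k^{-1}\xi$ has a last vertex $y_k$ in $T_P$, and $|y_k|\to\infty$ because $\xi_\infty\in\partial P$. After passing to a subsequence, $y_k=u_ky$ with $u_k\in P$ and $y$ independent of $k$.

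Now take a limit of the vertices $x_ky_k\in\gamma$. As $u_k$ fixes $\ell$ pointwise, the limit line is $\ell^y$. Its stabiliser is $P'=y^{-1}Py$, and $1\in T_{P'}$. The new point $\zeta_\infty$ lies in $\partial P'$, because $|y_k|\to\infty$. The ray towards the new point $\xi_\infty$ leaves $T_{P'}$ at $1$. Hence $\xi_\infty\notin\partial P'$, and $1$ is a branch point of $T(\ell^y)$. The new geodesic has exactly one end in $\partial P'$, so it is not an axis.

\medskip\noindent\emph{Step 3. We follow $\alpha^{x_k}$ until just before it leaves $\ell$.}

Fix a limit as in Steps 1 and 2. Call the ends of its geodesic $\eta$ and $\eta'$, where $\eta\notin\partial P(\ell)$. Let $\omega_k\to\eta$ and $\omega_k'\to\eta'$ be the points $x_k^{-1}\xi$ and $x_k^{-1}\zeta$, in the appropriate order. Take $s$ and $p$ from Lemma \ref{lem:periodic}, and put $\psi=\psi_s$. The situation is unchanged by reversing time and inverting $s$, so we may assume that $\eta$ is attracting for $\psi$.

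If $\eta$ is irrational, put $\Theta=\{\eta\}$. If $\eta=c^{+\infty}$, put $\bar\eta=c^{-\infty}$ and $\Theta=\{\eta,\bar\eta\}$. In the latter case $\bar\eta\in\Lambda(\ell)\setminus\partial P(\ell)$. Also $\psi(\bar\eta)=\bar\eta$, because we may take $c$ in the domain of $\psi$, and then $\psi(c)^{+\infty}=c^{+\infty}$.

By Lemma \ref{lem:rays}, each $\theta\in\Theta$ lies in a cylinder $U_\theta$ with $U_\theta\cap\Lambda(\ell)=\{\theta\}$. Let $U$ be the union of these cylinders. Since the geodesic is not an axis, $\eta'\notin U$. Fix $q\geq M^2$ large enough for Lemma \ref{lem:crossing} to apply to $U$.

From now on $k$ is large. By $(\dagger)$ there is a largest integer $j_k$ such that $\alpha^{x_k}$ and $\ell$ agree at $j_kp$. They agree on $[-n_k,j_kp]$, where $n_k\to\infty$ and $j_k\to\infty$. For $0\leq j\leq j_k-q$, the line $\alpha^{x_ks^j}$ agrees with $\ell$ on $[-n_k,qp]$, and
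\[
\psi^j(\omega_k),\ \psi^j(\omega_k')\ \in\ \Lambda(\alpha^{x_ks^j})\subseteq\Lambda(\ell,[-qp,qp]).
\]
As $\omega_k'\notin U$, Lemma \ref{lem:crossing} shows inductively that $\psi^j(\omega_k')\notin U$ for these $j$. As $\eta$ is attracting, we also have $(\psi^j(\omega_k)|\eta)\geq(\omega_k|\eta)$.

Let $\beta_k$ be the line $\alpha^{x_ks^j}$ with $j=j_k-q$. Then $\Lambda(\beta_k)$ contains a point outside $U$, and a point which tends to $\eta$ as $k\to\infty$. So $T(\beta_k)$ contains the prefix defining $U_\eta$. By Lemma \ref{lem:count}(b), a subsequence of $(\beta_k)$ converges to a line $\beta$ such that
\begin{enumerate}[label=(\roman*)]
\item $\beta$ agrees with $\ell$ on $(-\infty,qp]$, but not at $(q+1)p$;
\item $\Lambda(\beta)$ contains $\eta$, and also a point $\omega\notin U$.
\end{enumerate}

\medskip\noindent\emph{Step 4. No such line exists.}

If $\eta$ is irrational then $\beta=\ell$ by Lemma \ref{lem:rigid}, which contradicts (i). So $\eta$ is rational, and hence $\bar\eta\in\Lambda(\beta)$. For $j\geq0$ the line $\beta^{s^{-j}}$ agrees with $\ell$ on $(-\infty,(q+j)p]$ but not at $(q+j+1)p$. These lines are therefore pairwise distinct.

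The set $\Lambda(\beta^{s^{-j}})$ contains $\eta$, $\bar\eta$ and $\psi^{-j}(\omega)$, and is contained in $\Lambda(\ell,[-qp,qp])$. By Lemma \ref{lem:crossing} and induction, $\psi^{-j}(\omega)\notin U$. So the branch point $m(\eta,\bar\eta,\psi^{-j}(\omega))$ of $T(\beta^{s^{-j}})$ lies on the finite segment joining the prefixes which define $U_\eta$ and $U_{\bar\eta}$. Infinitely many distinct lines thus have a common branch point, contradicting Lemma \ref{lem:count}(a).
\end{proof}

For attracting fixed points we can say which of the two alternatives holds.

\begin{corollary}\label{cor:attracting}
Every irrational attracting fixed point $\xi$ of $\phi$ lies in $\partial D_+$.
\end{corollary}

\begin{proof}
Being fixed, $\xi$ lies in every $\partial D_n$. Suppose $\xi\notin\partial D_+$. Then $\xi\in\partial D_-$ by Theorem \ref{thm:structure}, and $\xi$ is isolated in $\Lambda(\alpha)$ by Lemma \ref{lem:rays}. Choose a cylinder $U$ with $U\cap\Lambda(\alpha)=\{\xi\}$, so small that $(\phi\omega|\xi)>(\omega|\xi)$ for all $\omega\neq\xi$ in $U\cap\partial A$. Take $q\geq1$ from Lemma \ref{lem:crossing}, applied to $\ell=\alpha$ and $s=t$.

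The finitely generated group $K=\phi^{-q}(D_-)$ satisfies $K\leq D_{-q}\cap D_q$, $\phi^{-1}(K)\leq K$ and $\xi\in\partial K$. Since $\xi$ is irrational, there is a point $\omega\neq\xi$ in $U\cap\partial K$. For all $j\geq0$ the point $\phi^{-j}(\omega)$ lies in $\partial K\subseteq\Lambda(\alpha,[-q,q])$, so it lies in $U$ by Lemma \ref{lem:crossing}. The non-negative integers $(\phi^{-j}\omega|\xi)$ then decrease strictly for ever, which is absurd.
\end{proof}

\section{Algorithm to compute the fixed subgroup}\label{sec:algorithm}

Let $\phi$ be a bounded partial monomorphism. Extend it to $A*\langle z\rangle\leq F*\langle z\rangle$ by fixing a new letter $z$. By normal forms, this replaces $D_n$ by $D_n*\langle z\rangle$, so the extension is bounded. The original fixed subgroup is the intersection of the new one with $F$. We may therefore assume that Section \ref{sec:structure} applies, both to $\phi$ and to $\phi^{-1}$. Then $\fix(\phi)=\fix(\phi|_{D_+})$ is finitely generated, by Theorem \ref{thm:quoted}\ref{q:IT}.

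Call a reduced word \emph{dead} if it is not a prefix of any element of $\fix(\phi)$. Our aim is to enumerate the dead words.

\p{Test subgroups}
A \emph{test subgroup} for $\phi$ is a finitely generated subgroup $H\leq A$ such that either
\begin{enumerate}
\item $\phi(H)\leq H$, or
\item $H=\langle a\rangle$, where $\phi(a)$ commutes with $a$ and $\phi(a)\neq a$.
\end{enumerate}
Test subgroups can be enumerated. For each of them we can compute an integer $\kappa\geq1$ such that every vertex of $Y_H$, and every element of $\phi(H)$, is within distance $\kappa$ of $H$. (In case (2), $a$ and $\phi(a)$ are powers of a common element.) Put
\[
R=2C+(C+1)\kappa,\qquad W_H=\{u\in H\mid d(u,\phi(u))\leq2R\}.
\]
The next proof uses the standard device of adding a letter to encode a twisted conjugacy equation; see \cite{BMMV,CS}.

\begin{lemma}\label{lem:W}
The set $W_H$ is a finite union of right cosets of $H\cap\fix(\phi)$, and this description is computable. In particular, one can decide whether a given word is a prefix of an element of $W_H$.
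\end{lemma}

\begin{proof}
In case (2), write $a=c^i$ and $\phi(a)=c^j$ with $i\neq j$. Then $d(a^n,\phi(a^n))=|c^{(j-i)n}|\geq|n|$. So $H\cap\fix(\phi)$ is trivial, and $W_H$ is finite and computable.

In case (1), consider each of the finitely many $w\in H$ with $|w|\leq2R$. The solutions $u\in H$ of $u^{-1}\phi(u)=w$, if there are any, form a right coset of $H\cap\fix(\phi)$. Extend $\phi|_H$ to an endomorphism of $H*\langle b\rangle$ by $b\mapsto w^{-1}b$. Then $u$ is a solution exactly when $ub$ is fixed. By Theorem \ref{thm:quoted}\ref{q:Mut} we can compute $H\cap\fix(\phi)$, and also the Stallings graph of the fixed subgroup of the extension. From this graph we find a solution $u$, or see that there is none. Finally, the reduced words in a coset of a finitely generated subgroup form a computable regular language.
\end{proof}

We say that a reduced word $y$ is \emph{certified} if one of the following holds, for $\phi$ or for $\phi^{-1}$. (In the latter case $A$, $\Phi$, $C$ and $\delta$ are those of $\phi^{-1}$.)
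\begin{enumerate}[label=(C\arabic*)]
\item $y\notin Y_A$.
\item $y\in Y_A$, and $(y|\Phi y)<\min\{|y|,\,|\Phi y|-C\}$.
\item For some test subgroup $H$ we have $y\in Y_H$, $|y|\geq\kappa$ and $\delta(y)>R$, and no element of $W_H$ begins with the first $|y|-\kappa$ letters of $y$.
\end{enumerate}
By Lemma \ref{lem:W}, the certified words are recursively enumerable.

\begin{lemma}\label{lem:sound}
Every certified word is dead.
\end{lemma}

\begin{proof}
As $\fix(\phi^{-1})=\fix(\phi)$, we may assume that $y$ is certified for $\phi$. Suppose $y$ is a prefix of $f\in\fix(\phi)$. Clearly (C1) fails. If $(y|\Phi y)<|y|$, then the distance from $\Phi y$ to $[1,f]$ is $|\Phi y|-(y|\Phi y)$. So (C2) fails by \eqref{eq:near}.

Suppose (C3) holds, and let $e$ be the last vertex of $[1,f]$ in $Y_H$. Since $e$ is within $\kappa$ of $H$, the vertex $\Phi e$ is within $C\kappa$ of $\phi(H)$, and so within $(C+1)\kappa$ of $Y_H$. By \eqref{eq:near} it is also within $C$ of a vertex $e'\in[1,f]$. Hence
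\[
|e'|-|e|\leq d(e',Y_H)\leq C+(C+1)\kappa ,
\]
and therefore $\delta(e)\leq R$.

Let $x$ be the first vertex of $[y,e]$ with $\delta(x)\leq R$. As $\delta(y)>R$, we have $\delta(x)>R-(C+1)\geq0$. Thus $d(x,\Phi x)\leq R+2C$ by \eqref{eq:near}. Choose $u\in H$ within $\kappa$ of $x$. Then
\[
d(u,\phi(u))\leq\kappa+(R+2C)+C\kappa=2R,
\]
so $u\in W_H$. But $u$ begins with the first $|y|-\kappa$ letters of $y$, contradicting (C3).
\end{proof}

\begin{lemma}\label{lem:complete}
Every $\xi\in\partial F\setminus\partial\fix(\phi)$ has a certified prefix.
\end{lemma}

\begin{proof}
If $\xi\notin\partial A$ then its long prefixes satisfy (C1). If $\xi\in\partial A$ and $\phi(\xi)\neq\xi$, then $\Phi y\to\phi(\xi)$ as $y$ runs through the prefixes of $\xi$. So the long prefixes satisfy (C2).

Otherwise $\xi$ is fixed, and by Lemma \ref{lem:attracting} and symmetry we may assume it is attracting for $\phi$. We claim that $\xi\in\partial H$ for some test subgroup $H$. If $\xi$ is irrational, take $H=D_+$ and apply Corollary \ref{cor:attracting}. If $\xi$ is rational, write $\xi=a^{+\infty}$ with $a\in A$. Then $\phi(a)^{+\infty}=a^{+\infty}$, so $\phi(a)$ commutes with $a$. Also $\phi(a)\neq a$, as $\xi\notin\partial\fix(\phi)$. So we may take $H=\langle a\rangle$.

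All prefixes of $\xi$ lie in $Y_H$, and $\delta\to+\infty$ along them. By Lemma \ref{lem:W}, the accumulation points of $W_H$ lie in $\partial\fix(\phi)$, so $\xi$ is not one of them. Hence all sufficiently long prefixes of $\xi$ satisfy (C3).
\end{proof}

\begin{lemma}\label{lem:dead}
The set of dead words is recursively enumerable, uniformly in $\phi$.
\end{lemma}

\begin{proof}
We claim that $x$ is dead if and only if there is $n\geq0$ with the following two properties: no reduced word extending $x$ by at most $n$ letters lies in $\fix(\phi)$, and every reduced word extending $x$ by exactly $n$ letters has a certified prefix. This condition is semi-decidable, and it is sufficient by Lemma \ref{lem:sound}. Conversely, if $x$ is dead then its cylinder misses $\partial\fix(\phi)$. Such an $n$ then exists by Lemma \ref{lem:complete} and compactness.
\end{proof}

We can now prove Theorem \ref{thm:partial}, which computes the fixed subgroup.

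\begin{proof}[Proof of Theorem \ref{thm:partial}]
Enumerate the finite subsets of $\fix(\phi)$. For each of them, run the following procedure on the subgroup $K$ it generates, dovetailing the runs.
\begin{enumerate}
\item Using the Stallings graph of $K$, compute a finite set $Q$ of vertices such that $KQ$ is the vertex set of $Y_K$.
\item Check that $Q\cap\fix(\phi)\subseteq K$, and abandon the run if not.
\item Using Lemma \ref{lem:dead}, wait until every vertex which is adjacent to $Q$ and lies outside $Y_K$ has been shown to be dead.
\item Output a basis for $K$, and terminate all runs.
\end{enumerate}
The dead words are exactly the vertices outside $Y_{\fix(\phi)}$. As $\fix(\phi)$ is finitely generated, it occurs as some $K$, and that run succeeds.

Conversely, suppose the run for $K$ succeeds. Both $Y_K$ and $Y_{\fix(\phi)}$ are $K$-invariant trees. By (3), no vertex of $Y_{\fix(\phi)}\setminus Y_K$ is adjacent to $Y_K$, so the two trees are equal. Any $f\in\fix(\phi)$ can therefore be written as $kx$ with $k\in K$ and $x\in Q$. Then $x\in\fix(\phi)$, so $x\in K$ by (2). Hence $K=\fix(\phi)$.
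\end{proof}

\section{Sets of morphisms}\label{sec:sets}

Let $g,h:F(\Sigma)\to F(\Delta)$ be morphisms with $g$ inert. Put $F=F(\Delta)$, $A=g(F(\Sigma))$ and $\phi=hg^{-1}:A\to F$. Then $\eq(g,h)=g^{-1}(\fix(\phi))$. The map $\phi$ need not be injective, and the next two lemmas allow for this.

\begin{lemma}\label{lem:compute}
There is an algorithm which, given an inert subgroup $A\leq F$ and a morphism $\phi:A\to F$, outputs a basis for $\fix(\phi)$.
\end{lemma}

\begin{proof}
Free groups of finite rank are Hopfian. So $\phi$ is injective if and only if $\rk\phi(A)=\rk A$, which is decidable. If it is not injective, replace $F$ by $F'=\phi(A)$, replace $A$ by $A'=A\cap F'$, and restrict $\phi$ to a map $A'\to F'$. The fixed subgroup is unchanged, $A'$ is inert in $F'$, and $\rk A'\leq\rk F'<\rk A$. So after finitely many such steps $\phi$ is injective.

Now $D_{-n-1}=\phi(A\cap D_{-n})$ for $n\geq0$. By inertness, $\rk D_{-n-1}\leq\rk D_{-n}$. As $D_n\cong D_{-n}$, every $D_n$ has rank at most $\rk F$, and Theorem \ref{thm:partial} applies.
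\end{proof}

\begin{lemma}\label{lem:inert}
If $A\leq F$ is inert and $\phi:A\to F$ is any morphism, then $\fix(\phi)$ is inert in $F$.
\end{lemma}

\begin{proof}
Let $n$ be the least rank of a subgroup of $F$ containing $\fix(\phi)$, and let $\mathcal K$ be the set of such subgroups of rank $n$. Its members are compressed, and so inert by Theorem \ref{thm:quoted}\ref{q:JZ}. Their intersection $K$ is inert by Theorem \ref{thm:quoted}\ref{q:DV}. So $\rk K\leq n$, and $K\in\mathcal K$.

Since $A$ is inert, $A\cap K\in\mathcal K$, and so $K\leq A$. Next, $\phi(K)$ contains $\fix(\phi)$ and has rank at most $n$, so $\phi(K)\in\mathcal K$. Thus $\phi$ is injective on $K$, and $K\leq\phi(K)$. The inverse of $\phi|_K$ therefore restricts to an endomorphism of $K$, whose fixed subgroup is $\fix(\phi)$. By Theorem \ref{thm:quoted}\ref{q:IT}, $\rk\fix(\phi)\leq n$. Hence $\fix(\phi)\in\mathcal K$, and it is inert.
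\end{proof}

Theorem \ref{thm:main} and its corollaries now follow quickly.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\eq(S)=\bigcap_{h\in S}\eq(g,h)$. By Lemma \ref{lem:inert}, each $g(\eq(g,h))$ is inert in $F(\Delta)$, and hence in the image of $g$. So each $\eq(g,h)$ is inert in $F(\Sigma)$, and so is $\eq(S)$, by Theorem \ref{thm:quoted}\ref{q:DV}. If $S$ is finite, Lemma \ref{lem:compute} gives a basis for each $\eq(g,h)$, and the product of their Stallings graphs gives a basis for the intersection.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Let $\Sigma=\{a,b\}$, and assume $|S|\geq2$. We can decide whether $S$ contains an injective map. If it does, that map is inert \cite{Tar}, and Theorem \ref{thm:main} applies. Otherwise every map in $S$ has cyclic image, so $\eq(S)$ contains $[a,b]$ and is non-trivial. In this case it is not finitely generated \cite[Theorem A]{Log}.
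\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gpcp}]
Add new letters $b,b'$ to both alphabets. Extend $g$ to $\hat g$ by fixing them, and extend $h$ to $\hat h$ by $b\mapsto bu$ and $b'\mapsto vb'$. Let $K$ be a finitely generated subgroup containing the image of $\hat g$. Its Stallings graph shows that $(K\cap F(\Delta))*\langle b,b'\rangle$ is a free factor of $K$. As the image of $g$ is compressed, $\rk K\geq|\Sigma|+2$. So $\hat g$ is inert, by Theorem \ref{thm:quoted}\ref{q:JZ}.

For $x\in F(\Sigma)$ we have $g(x)=u\,h(x)\,v$ if and only if $bxb'\in\eq(\hat g,\hat h)$. These words $x$ can be read off the Stallings graph of $\eq(\hat g,\hat h)$, which is computable by Theorem \ref{thm:main}.
\end{proof}

\section{Marked morphisms and immersions}\label{sec:monoids}

It remains to check that the maps studied in \cite{HHW,CL} are inert. This is an Euler characteristic count.

\begin{lemma}\label{lem:marked}
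Immersions are inert, and so are the extensions of marked morphisms to free groups.
\end{lemma}

\begin{proof}
For a vertex $v$ of a directed graph, let $w(v)$ be half its degree in the case of immersions, and its out-degree in the case of marked morphisms. With either choice, a finite connected graph has rank $1+\sum_v(w(v)-1)$.

We first find a folded graph $\Gamma$ representing the image $A$ of $g$, in which $w=|\Sigma|$ at the base vertex and $w=1$ at all other vertices. For an immersion, take the bouquet with petals labelled $g(a)$, $a\in\Sigma$. Suppose $g$ is marked. If $g(a)$ is a suffix of $g(b)$ for some $a\neq b$, then it is a proper suffix, and we replace $g(b)$ by $g(b)g(a)^{-1}$. This leaves $A$ unchanged, keeps the words marked, and reduces their total length. So we may assume that no $g(a)$ is a suffix of another. Folding together the common suffixes of the petals then gives the required graph. In both cases $\rk A=|\Sigma|$, so $g$ is injective.

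Let $K\leq F(\Delta)$ be finitely generated, with Stallings graph $\Gamma_K$. Let $\Xi$ be the component of the product of $\Gamma$ and $\Gamma_K$ that contains the base vertex, so that $\Xi$ represents $A\cap K$. Let $\Gamma'$ be its image in $\Gamma_K$, and let $v$ be a vertex of $\Gamma'$, with $w(v)$ measured in $\Gamma'$. There is at least one vertex $v'\in\Xi$ over $v$. Each of them has $w(v')\leq w(v)$, and at most one of them has $w(v')>1$. Whether $w(v)\geq1$ or $w(v)<1$, it follows that
\[
\sum_{v'\text{ over }v}(w(v')-1)\leq w(v)-1 .
\]
Summing over $v$ gives $\rk(A\cap K)\leq\rk\pi_1(\Gamma')\leq\rk K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monoid}]
Let $\hat S$ be the set of extensions of the members of $S$ to free groups. By hypothesis and Lemma \ref{lem:marked}, it contains an inert morphism. By Theorem \ref{thm:main}, the Stallings graph of $\eq(\hat S)$ is finite, and it is computable if $S$ is finite. Now $\eq(S)=\Sigma^*\cap\eq(\hat S)$, and positive words are reduced. So this graph, with its edges read only forwards and its base vertex as initial and final state, is an automaton accepting $\eq(S)$.
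\end{proof}

When all the maps are marked, the equaliser is a finitely generated monoid \cite{CL}. This fails when only one of them is marked, so the automaton in Theorem \ref{thm:monoid} cannot be replaced by a finite basis.

\begin{example}
Let $g$ be the marked morphism $a\mapsto ab$, $b\mapsto b$, $c\mapsto c$, and let $h$ be given by $a\mapsto a$, $b\mapsto b$, $c\mapsto bc$. For each $n\geq0$ the word $ab^nc$ lies in $\eq(g,h)$, but none of its non-empty proper prefixes does. Hence $\eq(g,h)$ is not finitely generated.
\end{example}

\begin{thebibliography}{BMMV06}

\bibitem[BM16]{BM} O.~Bogopolski and O.~Maslakova, \emph{An algorithm for finding a basis of the fixed point subgroup of an automorphism of a free group}, Internat. J. Algebra Comput. \textbf{26} (2016).

\bibitem[BMMV06]{BMMV} O.~Bogopolski, A.~Martino, O.~Maslakova and E.~Ventura, \emph{The conjugacy problem is solvable in free-by-cyclic groups}, Bull. London Math. Soc. \textbf{38} (2006).

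\bibitem[Car26]{Car} A.~Carvalho, \emph{The Post Correspondence Problem for free groups is undecidable}, arXiv:2607.13951.

\bibitem[CL20]{CL} L.~Ciobanu and A.~D.~Logan, \emph{The Post Correspondence Problem and equalisers for certain free group and monoid morphisms}, ICALP 2020; arXiv:2002.07574.

\bibitem[Coo87]{Coo} D.~Cooper, \emph{Automorphisms of free groups have finitely generated fixed point sets}, J. Algebra \textbf{111} (1987).

\bibitem[CS26]{CS} A.~Carvalho and P.~V.~Silva, \emph{On fixed points and equalizers of injective endomorphisms of the free group at infinity}, arXiv:2604.01107.

\bibitem[DV96]{DV} W.~Dicks and E.~Ventura, \emph{The group fixed by a family of injective endomorphisms of a free group}, Contemp. Math. \textbf{195}, Amer. Math. Soc., 1996.

\bibitem[EKR82]{EKR} A.~Ehrenfeucht, J.~Karhum\"aki and G.~Rozenberg, \emph{The (generalized) Post correspondence problem with lists consisting of two words is decidable}, Theoret. Comput. Sci. \textbf{21} (1982), 119--144.

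\bibitem[GJLL98]{GJLL} D.~Gaboriau, A.~Jaeger, G.~Levitt and M.~Lustig, \emph{An index for counting fixed points of automorphisms of free groups}, Duke Math. J. \textbf{93} (1998).

\bibitem[HHH99]{HHH} V.~Halava, T.~Harju and M.~Hirvensalo, \emph{Generalized PCP is decidable for marked morphisms}, FCT 1999, Lecture Notes in Comput. Sci. \textbf{1684}, 304--315.

\bibitem[HHW01]{HHW} V.~Halava, M.~Hirvensalo and R.~de~Wolf, \emph{Marked PCP is decidable}, Theoret. Comput. Sci. \textbf{255} (2001), 193--204.

\bibitem[IT89]{IT} W.~Imrich and E.~C.~Turner, \emph{Endomorphisms of free groups and their fixed points}, Math. Proc. Cambridge Philos. Soc. \textbf{105} (1989).

\bibitem[JZ24]{JZ} A.~Jaikin-Zapirain, \emph{Free groups are $L^2$-subgroup rigid}, arXiv:2403.09515.

\bibitem[KM02]{KM} I.~Kapovich and A.~Myasnikov, \emph{Stallings foldings and subgroups of free groups}, J. Algebra \textbf{248} (2002).

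\bibitem[Log22]{Log} A.~D.~Logan, \emph{The equalizer conjecture for the free group of rank two}, Q. J. Math. \textbf{73} (2022); arXiv:2003.05270.

\bibitem[LZ26]{LZ} J.~Lei and T.~Zhang, \emph{Colored Stallings graphs and counterexamples to Stallings equalizer conjecture}, arXiv:2604.24502.

\bibitem[Mut22]{Mut} J.~P.~Mutanguha, \emph{Constructing stable images}, preprint, \url{https://mutanguha.com/pdfs/relimmalgo.pdf}.

\bibitem[MVW07]{MVW} A.~Miasnikov, E.~Ventura and P.~Weil, \emph{Algebraic extensions in free groups}, Geometric Group Theory, Trends Math., Birkh\"auser, 2007, 225--253.

\bibitem[Pos46]{Post} E.~L.~Post, \emph{A variant of a recursively unsolvable problem}, Bull. Amer. Math. Soc. \textbf{52} (1946).

\bibitem[Tar92]{Tar} G.~Tardos, \emph{On the intersection of subgroups of a free group}, Invent. Math. \textbf{108} (1992).

\end{thebibliography}

\end{document}
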